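\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\add}{\operatorname{Add}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Supplements of bounded symmetric groups]{Supplements of the bounded symmetric groups on an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a set of infinite cardinality $\kappa$, and let $B_\lambda$ be the group of permutations of $\Omega$ that move fewer than $\lambda$ points, where $\aleph_0\leq\lambda\leq\kappa$. In 1990 Macpherson and Neumann stated that every supplement of $B_\lambda$ in $\sym(\Omega)$ induces the full symmetric group on the complement of some set of fewer than $\lambda$ points. In 1998 Bigelow found a mistake in their proof, and connected the statement with cardinal arithmetic and pcf theory.

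We give, in ZFC and for all $\kappa$ and $\lambda$, a necessary and sufficient condition for the statement to hold. We deduce that cardinal arithmetic does not decide it. There are two models of set theory with the same cardinals, cofinalities, cardinal exponentiation, and pseudopowers, such that the statement holds for all $\kappa$ and $\lambda$ in one, and fails for $\kappa=\aleph_\omega$ and $\lambda=\aleph_1$ in the other.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $G$ of a group $S$ is a \emph{supplement} of a normal subgroup $N$ if $GN=S$. Let $\Omega$ be a set of infinite cardinality $\kappa$. For an infinite cardinal $\lambda\leq\kappa$, the \emph{bounded symmetric group} $B_\lambda$ consists of those elements of $\sym(\Omega)$ that move fewer than $\lambda$ points. By a theorem of Baer \cite{Baer}, these groups and the finitary alternating group are the only non-trivial proper normal subgroups of $\sym(\Omega)$. Their supplements arise in the study of maximal subgroups, since a maximal subgroup either contains $B_\lambda$ or supplements it; see \cite{Brazil, MN, Semmes}.

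A subgroup $G$ of $\sym(\Omega)$ is \emph{full} on $\Sigma\subseteq\Omega$ if every permutation of $\Sigma$ is the restriction of an element of $G$. If $G$ is full on $\Omega\setminus\Delta$ for some $\Delta$ with $|\Delta|<\lambda$, then $G$ is a supplement of $B_\lambda$. We call such supplements \emph{standard}.

Macpherson and Neumann \cite{MN} stated that every supplement of $B_\lambda$ is standard. Bigelow \cite{Bigelow} discovered a mistake in their proof. He gave conditions under which the statement is true, and conditions under which a counterexample can be constructed, and he related the problem to cardinal arithmetic and to Shelah's pcf theory \cite{Shelah}. This leaves the problem of determining exactly when the statement is true, and in particular whether the answer can be read off from cardinal arithmetic. Other assertions about subgroups of $\sym(\Omega)$ that depend on set theory are studied in \cite{BST, ST}.

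In this paper we settle this problem. We show that a non-standard supplement exists if and only if, for some infinite $\mu<\lambda$, we have $2^\mu=2^\kappa$ and a certain principle about ideals on $\Omega$ holds (Theorem \ref{criterion}). We then determine when the principle holds in two kinds of extension of a model of the generalised continuum hypothesis, GCH. In an extension satisfying the countable chain condition, it holds precisely when $\cf\kappa\leq\mu$ (Theorem \ref{ccc}). In a suitable Easton extension, on the other hand, every supplement is standard (Theorem \ref{easton}). The two extensions can be chosen to have the same cardinal arithmetic (Corollary \ref{independent}). Hence no condition on cardinal exponentiation and pseudopowers is provably equivalent to the statement of Macpherson and Neumann.

The main theorems are stated in Section \ref{statements}. In Section \ref{covering} we compare our principle with covering numbers, and in Section \ref{technical} we collect the facts about arbitrary supplements that we require. Theorems \ref{criterion}, \ref{ccc}, and \ref{easton} are proved in Sections \ref{proof_criterion}, \ref{proof_ccc}, and \ref{proof_easton}, respectively. In Section \ref{arithmetic} we compute the cardinal arithmetic of the two extensions.

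We have not been able to answer the following questions.

\begin{question}
Is it consistent that a maximal subgroup of $\sym(\Omega)$ is a non-standard supplement of $B_\lambda$?
\end{question}

\begin{question}
Suppose that $\kappa=\aleph_\omega$, that $2^{\aleph_0}=2^{\kappa}$, and that every supplement of $B_{\aleph_1}$ is standard. Is every supplement of $B_{\kappa}$ standard?
\end{question}

\section{Statements of the main theorems}\label{statements}

Functions act on the right. Throughout, $\lambda\leq\kappa=|\Omega|$ are infinite cardinals, and a set is \emph{small} if it has fewer than $\lambda$ elements. A \emph{moiety} of an infinite set $X$ is a subset $Y$ with $|Y|=|X\setminus Y|=|X|$. The set of points moved by a permutation $g$ is denoted by $\supp(g)$. If $\Sigma\subseteq\Omega$, then we identify $\sym(\Sigma)$ with the group of those $g\in\sym(\Omega)$ for which $\supp(g)\subseteq\Sigma$. We write $[X]^{\leq\mu}$ for the set of subsets of $X$ with at most $\mu$ elements.

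\subsection{Closed ideals}

An \emph{ideal} on a set $X$ is a non-empty family of subsets of $X$ closed under subsets and finite unions. Let $\mu<\lambda$ be an infinite cardinal. An ideal on $X$ is \emph{$\mu$-proper} if it omits some member of $[X]^{\leq\mu}$. A \emph{marking} of $X$ is an arbitrary function
$$A:\sym(X)\to[X]^{\leq\mu}.$$
An ideal $I$ is \emph{$A$-closed} if every $s\in\sym(X)$ with $A(s)\in I$ \emph{preserves} $I$, in the sense that $E\in I$ if and only if $Es\in I$. We consider the following principle.

\begin{quote}
$\PP(\kappa,\lambda,\mu)$: a set $X$ of cardinality $\kappa$ has a marking $A$ such that every small subset of $X$ belongs to a $\mu$-proper $A$-closed ideal.
\end{quote}

\begin{main}\label{criterion}
Let $\lambda\leq\kappa$ be any infinite cardinals. Then $B_\lambda$ has a non-standard supplement in $\sym(\Omega)$ if and only if there is an infinite cardinal $\mu<\lambda$ such that $2^\mu=2^\kappa$ and $\PP(\kappa,\lambda,\mu)$ holds.
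\end{main}

\subsection{Extensions with the countable chain condition}

Our terminology for forcing is that of \cite{Jech}, and $V$ denotes the ground model.

\begin{main}\label{ccc}
Suppose that $V$ satisfies GCH, and let $V[H]$ be any generic extension by a partial order with the countable chain condition. Then, in $V[H]$, the group $B_\lambda$ has a non-standard supplement if and only if there is a cardinal $\mu$ such that $\cf\kappa\leq\mu<\lambda$ and $2^\mu=2^\kappa$.
\end{main}

Theorem \ref{ccc} applies, for example, to the Cohen and random real models, and to the usual models of Martin's axiom, however large the continuum is made.

\subsection{Easton extensions}

For a regular cardinal $\nu$, let $\add(\nu,\theta)$ be the set of partial functions from $\theta\times\nu$ to $\{0,1\}$ of cardinality less than $\nu$, ordered by reverse inclusion. Let $\mathbb{E}(\theta)$ be the Easton product \cite{Easton} of the partial orders $\add(\nu,\theta)$ over all infinite regular $\nu<\theta$.

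\begin{main}\label{easton}
Suppose that $V$ satisfies GCH, let $\theta=\tau^{++}$ for some infinite cardinal $\tau$, and let $V[H]$ be a generic extension by $\mathbb{E}(\theta)$. Then, in $V[H]$, for all infinite cardinals $\lambda\leq\kappa$, every supplement of $B_\lambda$ is standard.
\end{main}

\begin{cor}\label{independent}
Let $V$ and $\theta$ be as in Theorem \ref{easton}. Then the extensions of $V$ by $\add(\aleph_0,\theta)$ and by $\mathbb{E}(\theta)$ have the same cardinals, cofinalities, and cardinal exponentiation, and both satisfy $\operatorname{pp}(\rho)=\rho^+$ for all singular $\rho$. In the former, $B_\lambda$ has a non-standard supplement if and only if $\cf\kappa<\lambda\leq\kappa<\theta$. In the latter, it never has one.
\end{cor}

The models mentioned in the abstract are obtained by taking $\theta=\aleph_{\omega+2}$.

\section{Covering numbers}\label{covering}

In this section $\mu<\lambda$ is an infinite cardinal. We denote by $\cov(\kappa,\lambda,\mu)$ the least cardinality of a family of small subsets of $\Omega$ such that every member of $[\Omega]^{\leq\mu}$ is contained in one of them. In the notation of \cite{Shelah}, this is $\cov(\kappa,\lambda,\mu^+,2)$.

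We start by extending a marking from permutations to partial injections.

\begin{lem}\label{partial}
Let $A$ be a marking of an infinite set $X$, and let $f$ be an injection from a subset of $X$ into $X$. Then there is $A^*(f)\in[X]^{\leq\mu}$ with the following property. If $I$ is an $A$-closed ideal containing $A^*(f)$, and $E\subseteq\dom(f)$, then $E\in I$ if and only if $Ef\in I$.
\end{lem}

\begin{proof}
Partition $\dom(f)$ into sets $D_1$ and $D_2$, taking them to be moieties of $\dom(f)$ if $|\dom(f)|=|X|$. The complements in $X$ of $D_i$ and $D_if$ have cardinality $|X|$, and so $f|_{D_i}$ extends to some $s_i\in\sym(X)$. Put $A^*(f)=A(s_1)\cup A(s_2)$.
\end{proof}

\begin{prop}\label{cov_small}
If $\cov(\kappa,\lambda,\mu)\leq\kappa$, then $\PP(\kappa,\lambda,\mu)$ fails.
\end{prop}

\begin{proof}
Let $\Delta_\xi$ $(\xi<\kappa)$ be small sets such that every member of $[\Omega]^{\leq\mu}$ lies in one of them, and suppose that a marking $A$ of $\Omega$ witnesses $\PP(\kappa,\lambda,\mu)$. Partition $\Omega$ into moieties $\Omega_\xi$ $(\xi<\kappa)$. For each $\xi$, choose a bijection $f_\xi:\Omega\to\Omega_\xi$, a set $R_\xi\subseteq\Omega_\xi$ of cardinality $\mu$, and a $\mu$-proper $A$-closed ideal $I_\xi$ containing $\Delta_\xi\cup R_\xi\cup A^*(f_\xi)$. By Lemma \ref{partial}, $I_\xi$ omits some $Q_\xi\in[\Omega_\xi]^{\leq\mu}$.

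There is $s\in\sym(\Omega)$ such that $Q_\xi s\subseteq R_\xi$ for all $\xi$, and $s$ preserves none of the ideals $I_\xi$. But $A(s)\subseteq\Delta_\xi\in I_\xi$ for some $\xi$, which is a contradiction.
\end{proof}

\begin{prop}\label{cov_large}
Let $\chi$ be a cardinal such that $\kappa<\chi\leq\cov(\kappa,\lambda,\mu)$. Suppose that there are small sets $\Delta_\alpha$ and partitions $\Pi_\alpha$ of $\Omega$ into countable blocks $(\alpha<\chi)$ such that:
\begin{itemize}
\item[\rm (i)] every small subset of $\Omega$ is contained in some $\Delta_\alpha$;
\item[\rm (ii)] for every $s\in\sym(\Omega)$ there is $\alpha$ such that $s$ stabilises every block of $\Pi_\alpha$.
\end{itemize}
Then $\PP(\kappa,\lambda,\mu)$ holds.
\end{prop}

\begin{proof}
The \emph{$\beta$-saturation} of a set is the union of the blocks of $\Pi_\beta$ that meet it. Let $\mathcal{C}_\alpha$ be the closure of $\set{\Delta_\beta}{\beta\leq\alpha}$ under finite unions and under $\beta$-saturation for all $\beta<\alpha$, and let $I_\alpha$ be the ideal generated by $\mathcal{C}_\alpha$. These ideals increase with $\alpha$. Since $\lambda$ is uncountable, $\mathcal{C}_\alpha$ consists of small sets, and $|\mathcal{C}_\alpha|<\chi$. Hence there is $Q_\alpha\in[\Omega]^{\leq\mu}\setminus I_\alpha$.

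For $s\in\sym(\Omega)$, choose $\beta$ such that $s$ stabilises every block of $\Pi_\beta$, and put $A(s)=Q_\beta$. If $A(s)\in I_\alpha$, then $\beta<\alpha$. In this case $I_\alpha$ is closed under $\beta$-saturation, and so $s$ preserves $I_\alpha$. Thus every $I_\alpha$ is $\mu$-proper and $A$-closed. By (i), every small set belongs to one of them.
\end{proof}

The next lemma is a standard diagonal argument.

\begin{lem}\label{diagonal}
If $\cf\kappa\leq\mu$, then $\cov(\kappa,\lambda,\mu)>\kappa$.
\end{lem}

\begin{proof}
Let $\Delta_\xi$ $(\xi<\kappa)$ be small sets, and let $\kappa_i<\kappa$ $(i<\cf\kappa)$ be infinite cardinals with supremum $\kappa$. For each $i$, choose a point outside the union of those $\Delta_\xi$ with $\xi<\kappa_i$ and $|\Delta_\xi|\leq\kappa_i$. No $\Delta_\xi$ contains all of the chosen points.
\end{proof}

Theorem \ref{criterion} now yields arithmetical conditions in both directions. They are of the kind studied by Bigelow \cite{Bigelow}, and we claim no novelty for them.

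\begin{cor}\label{conditions}
Let $\lambda\leq\kappa$ be infinite cardinals.
\begin{itemize}
\item[\rm (i)] If, for every infinite $\mu<\lambda$, either $2^\mu<2^\kappa$ or $\cov(\kappa,\lambda,\mu)\leq\kappa$, then every supplement of $B_\lambda$ is standard.
\item[\rm (ii)] If $\cov(\kappa,\lambda,\mu)=2^\mu=2^\kappa$ for some infinite $\mu<\lambda$, then $B_\lambda$ has a non-standard supplement.
\end{itemize}
\end{cor}

\begin{proof}
For (i), combine Theorem \ref{criterion} with Proposition \ref{cov_small}. For (ii), use Proposition \ref{cov_large} with $\chi=2^\kappa$, listing all small sets and all partitions into countable blocks.
\end{proof}

The remaining case is that in which $\kappa<\cov(\kappa,\lambda,\mu)<2^\mu=2^\kappa$. Corollary \ref{independent} shows that both answers occur there.

\section{Moieties and commutators}\label{technical}

Throughout this section $G$ is a supplement of $B_\lambda$. Thus every element of $\sym(\Omega)$ agrees with an element of $G$ outside a small set. The methods used here, diagonalising over disjoint moieties and taking commutators, go back to \cite{DNT, MN}; see also \cite{Bigelow}. We include proofs so as not to depend on the argument in \cite{MN}.

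We require the following classical results, where $\Sigma$ is any set of cardinality $\kappa$.
\begin{itemize}
\item[(a)] Every element of $\sym(\Sigma)$ is a commutator \cite{Ore}.
\item[(b)] A normal subgroup of $\sym(\Sigma)$ with an element moving $\kappa$ points equals $\sym(\Sigma)$ \cite{Baer}.
\item[(c)] The group $\sym(\Sigma)$ has a free subgroup of rank $2^\kappa$ \cite{deBruijn}. By taking $\kappa$ copies of the action, we may suppose that its non-identity elements move $\kappa$ points.
\item[(d)] If $\Gamma_1,\Gamma_2\subseteq\Omega$ and $|\Gamma_1\cap\Gamma_2|=\kappa$, then $\sym(\Gamma_1)$ and $\sym(\Gamma_2)$ generate $\sym(\Gamma_1\cup\Gamma_2)$ \cite{DNT}.
\end{itemize}
We write $[u,v]=u^{-1}v^{-1}uv$. If $u$ and $v$ are permutations and $M=\supp(u)\cap\supp(v)$, then a direct check shows that
\begin{equation}\label{commutator}
\supp([u,v])\subseteq M\cup Mu\cup Mv.
\end{equation}

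For a cardinal $\mu$, possibly finite, call $\Sigma\subseteq\Omega$ \emph{$\mu$-good} if for every $s\in\sym(\Sigma)$ there is $e\in\sym(\Omega\setminus\Sigma)$ such that $se\in G$ and $|\supp(e)|\leq\mu$. The $\mu$-good sets, and the sets on which $G$ is full, are closed under taking subsets and under translation by elements of $G$.

\begin{lem}\label{full}
Every moiety $\Gamma$ of $\Omega$ has a subset $\Gamma'$ such that $\Gamma\setminus\Gamma'$ is small and $G$ is full on $\Gamma'$.
\end{lem}

\begin{proof}
Partition $\Omega$ into moieties $\Gamma_\xi$ $(\xi<\kappa)$. If $G$ is full on none of them, then there is $s\in\sym(\Omega)$ stabilising every $\Gamma_\xi$ such that no $s|_{\Gamma_\xi}$ is the restriction of an element of $G$. But some element of $G$ agrees with $s$ outside a small set, and hence on some $\Gamma_\xi$. So $G$ is full on some $\Gamma_\xi$.

Let $g\in G$ agree outside a small set with a permutation mapping $\Gamma_\xi$ onto $\Gamma$, and put $\Gamma'=\Gamma\cap\Gamma_\xi g$.
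\end{proof}

\begin{lem}\label{good}
There is a cardinal $\mu<\lambda$ such that every moiety $\Gamma$ of $\Omega$ has a $\mu$-good subset $\Gamma'$ with $\Gamma\setminus\Gamma'$ small.
\end{lem}

\begin{proof}
By Lemma \ref{full}, $\Omega$ can be partitioned into moieties $\Sigma,\Gamma_1,\Gamma_2$ and a small set $D$ such that $G$ is full on $\Sigma\cup\Gamma_1$ and on $\Sigma\cup\Gamma_2$. Let $s\in\sym(\Sigma)$, and use (a) to write $s=[s_1,s_2]$. Choose $g_i\in G$ agreeing with $s_i$ on $\Sigma$ and fixing $\Gamma_i$ pointwise. The supports of the restrictions of $g_1$ and $g_2$ to $\Omega\setminus\Sigma$ meet only in $D$. By \eqref{commutator}, $[g_1,g_2]$ moves at most $\mu=3|D|$ points outside $\Sigma$. Hence $\Sigma$ is $\mu$-good, and we finish by translating as in Lemma \ref{full}.
\end{proof}

\begin{lem}\label{finish}
Suppose that there are a moiety $\Sigma$ and a small set $\Delta\subseteq\Omega\setminus\Sigma$ such that for every $s\in\sym(\Sigma)$ there is $e\in\sym(\Delta)$ with $se\in G$. Then $G$ is standard.
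\end{lem}

\begin{proof}
There is $g\in G$ such that $|\Sigma\cap\Sigma g|=\kappa$ and $\Omega\setminus(\Sigma\cup\Sigma g)$ is small. Let $\Delta'$ be the union of this small set with $\Delta$ and $\Delta g$. The setwise stabiliser of $\Delta'$ in $G$ induces on $\Omega\setminus\Delta'$ a group containing $\sym(\Sigma\setminus\Delta')$ and $\sym(\Sigma g\setminus\Delta')$. By (d), this group is $\sym(\Omega\setminus\Delta')$.
\end{proof}

\begin{lem}\label{power}
If there is a $\mu$-good moiety and $2^\mu<2^\kappa$, then $G$ is standard.
\end{lem}

\begin{proof}
Let $\Sigma$ be a $\mu$-good moiety, and let $\rho=(2^\mu+\aleph_0)^+\leq2^\kappa$. Take distinct free generators $s_\alpha$ $(\alpha<\rho)$ of a subgroup of $\sym(\Sigma)$ as in (c). Choose $e_\alpha\in\sym(\Omega\setminus\Sigma)$ such that $s_\alpha e_\alpha\in G$ and $|\supp(e_\alpha)|\leq\mu$.

By the $\Delta$-system lemma and the pigeonhole principle, there are four indices, say $1,2,3,4$, with the following properties. First, $\supp(e_i)=R\cup T_i$, where $R,T_1,\ldots,T_4$ are pairwise disjoint. Secondly, the partial function $e_i\cap(R\times R)$ does not depend on $i$.

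Put $M=\set{x\in R}{xe_1\notin R}$, $u=e_1e_2^{-1}$, and $v=e_3e_4^{-1}$. Then
$$\supp(u)\subseteq M\cup T_1\cup T_2\quad\text{and}\quad\supp(v)\subseteq M\cup T_3\cup T_4.$$
If $x\in M$, then $xu$, $xu^{-1}$, $xv$, and $xv^{-1}$ lie in $T_1$, $T_2$, $T_3$, and $T_4$, respectively, and so $[u,v]$ has the cycle $(x,\ xv,\ xu)$. By \eqref{commutator}, $[u,v]^3=1$. Therefore
$$[s_1s_2^{-1},s_3s_4^{-1}]^3\in G\cap\sym(\Sigma).$$
This element moves $\kappa$ points, and $G\cap\sym(\Sigma)$ is normal in $\sym(\Sigma)$ because $G$ is full on $\Sigma$. By (b), $\sym(\Sigma)\leq G$, and Lemma \ref{finish} applies with $\Delta=\emptyset$.
\end{proof}

\section{Closed ideals -- the proof of Theorem \ref{criterion}}\label{proof_criterion}

The proof is in two parts. We first obtain a marking from a non-standard supplement. Roughly speaking, $A(s)$ records where an element of $G$ that approximates $s$ differs from $s$. The closed ideals consist of sets that $G$ can push into a fixed small set.

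\begin{prop}\label{necessary}
Let $G$ be a non-standard supplement of $B_\lambda$, and let $\mu$ be as in Lemma \ref{good}. Then $\mu$ is infinite, $2^\mu=2^\kappa$, and $\PP(\kappa,\lambda,\mu)$ holds.
\end{prop}

\begin{proof}
The first two assertions follow from Lemma \ref{power}. By Lemmas \ref{full} and \ref{good}, we can partition $\Omega$ into a small set $D$ and six moieties $X,W,Z,W',Y_1,Y_2$ such that
$$\Sigma=X\cup W\cup Z\cup W'$$
is $\mu$-good and $G$ is full on $\Sigma\cup Y_1$ and on $\Sigma\cup Y_2$. Put $U=X\cup W\cup Z$. For $j=1,2$, choose $c_j\in G$ such that
$$Xc_j=Y_j,\qquad Zc_j=U,\qquad Wc_j\text{ is a moiety of }W'.$$
For $s\in\sym(X)$, choose $e_s\in\sym(D\cup Y_1\cup Y_2)$ such that $se_s\in G$ and $|\supp(e_s)|\leq\mu$. We will show that the marking of $X$ given by
$$A(s)=(\supp(e_s)\cap Y_1)c_1^{-1}\cup(\supp(e_s)\cap Y_2)c_2^{-1}$$
witnesses $\PP(\kappa,\lambda,\mu)$.

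Let $\Delta\subseteq X$ be small, and put $\nu=|\Delta|+|D|+\mu<\lambda$. We define subsets $\Delta_0\subseteq\Delta_1\subseteq\cdots$ of $\Omega$, each of cardinality at most $\nu$ and stabilised by $c_1$ and $c_2$. Let $\Delta_0$ contain $\Delta\cup D$. Given $\Delta_m$, put $P_m=\Delta_m\cap X$, and choose pairwise disjoint sets $Q_{m,i}\subseteq W\setminus\Delta_m$ $(i\in\N)$ of cardinality $|P_m|$. Since $\Sigma$ is $\mu$-good, there is $b_{m,i}\in G$ that interchanges $P_m$ and $Q_{m,i}$, fixes the other points of $\Sigma$, and moves at most $\mu$ points outside $\Sigma$. Let $\Delta_{m+1}$ contain $\Delta_m$ and $\supp(b_{m,i})$ for all $i$.

Let $L$ be the group of those $g\in G$ that stabilise $X$, fix $W\cup Z$ pointwise, and satisfy $\supp(g)\subseteq X\cup\Delta_m$ for some $m$. Let $I$ be the ideal on $X$ generated by the sets $P_mg$ with $m\in\N$ and $g\in L$. Then $\Delta\in I$, and every element of $L$ preserves $I$.

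\medskip
\noindent\textbf{Claim 1.} \emph{If $E\in I$ and $m\in\N$, then there are $n\geq m$ and $b\in G$ such that $b$ fixes $Z$ pointwise, $b$ stabilises $X\cup W$, $\supp(b)\subseteq X\cup\Delta_n$, and $(E\cup\Delta_m)b\subseteq\Delta_n$.}
\medskip

After increasing $m$, we may suppose that $E\subseteq P_mg_1\cup\cdots\cup P_mg_r$, where $g_1=1$ and every $g_i\in L$ has support in $X\cup\Delta_m$. The element $b_i=g_i^{-1}b_{m,i}g_i$ has support in $X\cup\Delta_{m+1}$. It interchanges $P_mg_i$ and $Q_{m,i}$, and fixes the other points of $U$. Put $b=b_1\cdots b_r$ and $n=m+1$. The first three requirements are clear.

If $x\in E\cup P_m$ and $i$ is least such that $x\in P_mg_i$, then $xb\in Q_{m,i}\subseteq\Delta_n$. The points of $\Delta_m\cap(W\cup Z)$ are fixed by $b$. Finally, $b$ stabilises $\Delta_n\setminus U$, which contains $\Delta_m\setminus U$. This proves Claim 1.

\medskip
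\noindent\textbf{Claim 2.} \emph{If $s\in\sym(X)$ and $A(s)\in I$, then $s$ is the restriction to $X$ of an element of $L$.}
\medskip

Put $E_j=\supp(e_s)\cap Y_j$, so that $\supp(e_s)\subseteq\Delta_0\cup E_1\cup E_2$ and $E_jc_j^{-1}\in I$. Apply Claim 1 to $E_1c_1^{-1}$ and $m=0$, and let $h_1=c_1^{-1}bc_1$. Then $h_1$ fixes $U$ pointwise, stabilises $Y_1\cup Wc_1$, has support in $Y_1\cup\Delta_n$, and maps $\Delta_0\cup E_1$ into $\Delta_n$. A point of $E_2$ lies outside $Y_1\cup Wc_1$, and so $h_1$ either fixes it or maps it into $\Delta_n$. Hence
$$\supp(e_s)h_1\subseteq\Delta_n\cup E_2.$$
Now apply Claim 1 to $E_2c_2^{-1}$ and $m=n$, and conjugate by $c_2$. This gives $h_2\in G$ fixing $U$ pointwise and mapping $\Delta_n\cup E_2$ into some $\Delta_{n'}$. If $h=h_1h_2$, then
$$h^{-1}(se_s)h=s\,(h^{-1}e_sh)\in G,$$
and $h^{-1}e_sh$ has support in $\Delta_{n'}\setminus U$. So this element belongs to $L$, which proves Claim 2.

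\medskip
By Claim 2, $I$ is $A$-closed. If $I$ were not $\mu$-proper, then Claim 2 would apply to every $s\in\sym(X)$. Lemma \ref{finish}, applied to $X$ and the small set $\bigcup_m\Delta_m\setminus X$, would then show that $G$ is standard. Hence $I$ is $\mu$-proper, as required.
\end{proof}

For the converse we alter every permutation $s$ on $\mu$ points. This is done so that every reduced word ending in the altered $s$ maps part of a fixed set onto a copy of $A(s)$. The next lemma is a variant of the usual construction of large free subgroups of symmetric groups. It is the reason for the hypothesis $2^\mu=2^\kappa$.

\begin{lem}\label{exit}
Let $\mu$ be infinite, and let $S$ be a set with $|S|\leq2^\mu$. Then there are a set $T$ of cardinality $\mu$ and partial injections $p_s$ of $T$ $(s\in S)$ with the following property. For every non-empty reduced group word $s_1^{\varepsilon_1}\cdots s_n^{\varepsilon_n}$ over the alphabet $S$, where $\varepsilon_i=\pm1$, there is a point of $T$ at which $p_{s_1}^{\varepsilon_1}\cdots p_{s_{n-1}}^{\varepsilon_{n-1}}$ is defined but $p_{s_1}^{\varepsilon_1}\cdots p_{s_n}^{\varepsilon_n}$ is not.
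\end{lem}

\begin{proof}
Identify $S$ with a subset of $\{0,1\}^\mu$. For every finite $F\subseteq\mu$ and every reduced word $u$ over $\{0,1\}^F$, possibly empty, take a path whose directed labelled edges spell $u$. Since $u$ is reduced, the edges with any given label define a partial injection of the vertices. Let $T$ be the disjoint union of the vertex sets. On the path belonging to $(F,u)$, let $p_s$ be given by the edges labelled $s|_F$.

Given a word as in the statement, choose $F$ so that its distinct letters have distinct restrictions to $F$. Let $u$ be obtained by restricting the first $n-1$ letters to $F$. Then the initial vertex of the path belonging to $(F,u)$ has the required property.
\end{proof}

\begin{prop}\label{sufficient}
Let $\mu<\lambda$ be infinite. If $2^\mu=2^\kappa$ and $\PP(\kappa,\lambda,\mu)$ holds, then $B_\lambda$ has a non-standard supplement.
\end{prop}

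\begin{proof}
Partition $\Omega$ into sets $D$ and $X$ with $|D|=\mu$, and let $A$ be a marking of $X$ witnessing $\PP(\kappa,\lambda,\mu)$. Apply Lemma \ref{exit} to the set $S=\sym(X)$, and identify $D$ with $T\times\mu$. Choose injections $j_t:X\to X$ $(t\in T\cup\{*\})$ with pairwise disjoint images, where $*\notin T$.

An $A$-closed ideal remains closed if the sets $A(s)$ are enlarged. So we may suppose that $|A(s)|=\mu$, that $s$ stabilises $A(s)$, and that $A(s)j_t\subseteq A(s)$ for all $t\in T\cup\{*\}$.

For $s\in\sym(X)$, choose $g_s\in\sym(\Omega)$ such that:
\begin{itemize}
\item[(i)] $g_s$ agrees with $s$ on $X\setminus A(s)$;
\item[(ii)] $(t,\xi)g_s=(tp_s,\xi)$ if $t\in\dom(p_s)$ and $\xi<\mu$;
\item[(iii)] $g_s$ maps $\{t\}\times\mu$ onto $A(s)j_t$ if $t\in T\setminus\dom(p_s)$;
\item[(iv)] $g_s$ maps $A(s)j_t$ onto $\{t\}\times\mu$ if $t\in T\setminus\ran(p_s)$.
\end{itemize}
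This is possible because the parts of the domain and range left unspecified both lie between $A(s)j_*$ and $A(s)$, and so have cardinality $\mu$. Let $G$ be the group generated by the elements $g_s$. Since $g_ss^{-1}\in B_\lambda$ and $\sym(X)$ is a supplement of $B_\lambda$, so is $G$. By Lemma \ref{exit} and (ii)--(iv), for every non-empty reduced word $s_1^{\varepsilon_1}\cdots s_i^{\varepsilon_i}$ there is $t\in T$ such that
\begin{equation}\label{escape}
A(s_i)j_t\subseteq Dg_{s_1}^{\varepsilon_1}\cdots g_{s_i}^{\varepsilon_i}.
\end{equation}

Suppose that $G$ is full on $\Omega\setminus\Delta$, where $\Delta$ is small. By enlarging $\Delta$, we may suppose that it contains $D$ and $A^*(j_t)$ for all $t\in T$. Choose $R\subseteq X\setminus\Delta$ of cardinality $\mu$, and a $\mu$-proper $A$-closed ideal $I$ on $X$ containing $(\Delta\cap X)\cup R$. Let $J$ be the ideal on $\Omega$ generated by $I$ and $D$.

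We will show that every $g\in G$ with $\Delta g=\Delta$ preserves $J$. Write $g=h_1\cdots h_n$, where $h_i=g_{s_i}^{\varepsilon_i}$ and $s_1^{\varepsilon_1}\cdots s_n^{\varepsilon_n}$ is reduced. We prove by downward induction that each $h_i$ preserves $J$. If $h_{i+1},\ldots,h_n$ do so, then
$$Dh_1\cdots h_i\subseteq\Delta h_1\cdots h_i=\Delta(h_{i+1}\cdots h_n)^{-1}\in J.$$
By \eqref{escape}, $A(s_i)j_t\in I$ for some $t$, and so $A(s_i)\in I$ by Lemma \ref{partial}. Hence $s_i$ preserves $I$. The permutations $s_i$ and $g_{s_i}$ both stabilise the set $D\cup A(s_i)\in J$, and they agree outside it. Therefore $h_i$ preserves $J$, which completes the induction.

Finally, let $Q\in[X]^{\leq\mu}\setminus I$. Then $Q\setminus\Delta\notin J$. Since $G$ is full on $\Omega\setminus\Delta$, some $g\in G$ with $\Delta g=\Delta$ maps $Q\setminus\Delta$ into $R\in J$. This is a contradiction, and so $G$ is non-standard.
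\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The direct implication is Proposition \ref{necessary}, and the converse is Proposition \ref{sufficient}.
\end{proof}

\section{The countable chain condition -- the proof of Theorem \ref{ccc}}\label{proof_ccc}

We use the basic property of extensions with the countable chain condition. If $f\in V[H]$ is a function from a set in $V$ to a set in $V$, then there is a function $F\in V$ such that $xf\in xF$ and $xF$ is countable for all $x$. In particular, cardinals and cofinalities are preserved, and every infinite set of ordinals in $V[H]$ is contained in a set in $V$ of the same cardinality.

\begin{proof}[Proof of Theorem \ref{ccc}]
We work in $V[H]$ and take $\Omega=\kappa$. By Theorem \ref{criterion}, it suffices to show, for infinite $\mu<\lambda$, that $\PP(\kappa,\lambda,\mu)$ holds if and only if $\cf\kappa\leq\mu$.

If $\mu<\cf\kappa$, then $\kappa^\mu=\kappa$ in $V$. Hence the members of $[\Omega]^{\leq\mu}$ that lie in $V$ show that $\cov(\kappa,\lambda,\mu)\leq\kappa$. By Proposition \ref{cov_small}, the principle fails.

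Suppose that $\cf\kappa\leq\mu$. By Lemma \ref{diagonal}, $\kappa^+\leq\cov(\kappa,\lambda,\mu)$. In $V$ there are at most $\kappa^+$ small subsets of $\Omega$, and at most $\kappa^+$ partitions of $\Omega$ into countable blocks. We show that these satisfy the hypotheses of Proposition \ref{cov_large} with $\chi=\kappa^+$. Condition (i) was noted above.

For (ii), let $s\in\sym(\Omega)$. There is a function $F\in V$ such that $xF$ is a countable subset of $\Omega$ containing $xs$ and $xs^{-1}$ for all $x\in\Omega$. Join $x$ and $y$ by an edge if $y\in xF$ and $x\in yF$. The resulting graph belongs to $V$, and all of its degrees are countable. Its connected components therefore form a partition in $V$ into countable blocks, and $s$ stabilises every block.
\end{proof}

\section{Easton products -- the proof of Theorem \ref{easton}}\label{proof_easton}

Throughout this section, $V$, $\theta=\tau^{++}$, and $H$ are as in Theorem \ref{easton}, and $\mathbb{E}=\mathbb{E}(\theta)$. Recall that $\mathbb{E}$ consists of those elements of the product of the partial orders $\add(\nu,\theta)$ whose support meets every regular cardinal $\rho$ in fewer than $\rho$ points.

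We require the following facts from the proof of Easton's theorem; see \cite[Theorem 15.18 and Lemma 15.19]{Jech}. Forcing with $\mathbb{E}$ preserves cardinals and cofinalities. For regular $\nu<\theta$, the part $\mathbb{E}^{\leq\nu}$ of $\mathbb{E}$ indexed by cardinals at most $\nu$ has the $\nu^+$-chain condition. Moreover, every function from $\nu$ into $V$ that lies in $V[H]$ already lies in the extension $V[H^{\leq\nu}]$ by this part. In particular, $\mathbb{E}=\mathbb{E}^{\leq\tau^+}$ has the $\theta$-chain condition.

\begin{lem}\label{cover}
Every infinite set of ordinals in $V[H]$ is contained in a set in $V$ of the same cardinality.
\end{lem}

\begin{proof}
Let $\nu$ be the cardinality of the set. If $\nu\geq\theta$ or $\nu$ is regular, then the lemma follows from the facts just quoted. Otherwise, write the set as a union of $\cf\nu$ sets whose cardinalities are regular and less than $\nu$, and cover each by a set of ordinals in $V$ of cardinality less than $\nu$. By the regular case, these covers all belong to a family in $V$ of at most $\cf\nu$ such sets. The union of this family is as required.
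\end{proof}

\begin{prop}\label{generic}
If $\cf\kappa\leq\mu<\lambda\leq\kappa<\theta$, then $\PP(\kappa,\lambda,\mu)$ fails in $V[H]$.
\end{prop}

\begin{proof}
Since $\kappa$ is singular, $\kappa^+<\theta$. In $V$, choose an increasing sequence of successor cardinals $\kappa_i>\mu$ $(i<\cf\kappa)$ with supremum $\kappa$, and put
$$\Omega=\set{(i,x)}{i<\cf\kappa,\ x<\kappa_i}.$$
Let $K=\prod_i\kappa_i$ and $\mathcal{C}=[\Omega]^{\leq\mu}$, both computed in $V$. These sets have cardinality $\kappa^+$. For $\gamma\in K$, put
$$\Omega_\gamma=\set{(i,x)\in\Omega}{\gamma_i\leq x}\quad\text{and}\quad R_\gamma=\set{(i,x)\in\Omega}{\gamma_i\leq x<\gamma_i+\mu}.$$
Then $|\Omega_\gamma|=\kappa$ and $|R_\gamma|=\mu$. Fix bijections $f_\gamma:\Omega\to\Omega_\gamma$.

Suppose that a marking $A$ of $\Omega$ witnesses $\PP(\kappa,\lambda,\mu)$ in $V[H]$. For $\gamma\in K$ and $C\in\mathcal{C}$, choose a $\mu$-proper $A$-closed ideal $I(\gamma,C)$ containing $C\cup R_\gamma\cup A^*(f_\gamma)$. By Lemmas \ref{partial} and \ref{cover}, there is $Q(\gamma,C)\in\mathcal{C}$ such that
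\begin{equation}\label{omit}
Q(\gamma,C)\subseteq\Omega_\gamma\quad\text{and}\quad Q(\gamma,C)\notin I(\gamma,C).
\end{equation}

The function $Q:K\times\mathcal{C}\to\mathcal{C}$ lies in $V[H^{\leq\kappa^+}]$. By the $\kappa^{++}$-chain condition, it has a name involving at most $\kappa^+$ conditions of $\mathbb{E}^{\leq\kappa^+}$. Each of these conditions mentions at most $\kappa^+$ indices $\xi<\theta$, and so there is $\xi<\theta$ mentioned by none of them.

Let $\mathbb{Q}$ be the full product, in $V$, of the $\xi$-th columns of the partial orders $\add(\kappa_i,\theta)$. Since $\kappa_0>\cf\kappa$, the set $\set{\kappa_i}{i<\cf\kappa}$ is a permissible support. Hence $\mathbb{E}\cong\mathbb{E}'\times\mathbb{Q}$, where $\mathbb{E}'$ consists of the remaining coordinates. If $H'\times H''$ is the corresponding factorisation of $H$, then $Q\in V[H']$, and $H''$ is $\mathbb{Q}$-generic over $V[H']$.

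Using bijections between $\kappa_i$ and $\kappa_i\times\kappa_i$ in $V$, we regard $q\in\mathbb{Q}$ as a sequence of partial functions $q_i$ from $\kappa_i\times\kappa_i$ to $\{0,1\}$ with $|q_i|<\kappa_i$. Then $H''$ gives a $\kappa_i\times\kappa_i$ matrix of zeros and ones for each $i$. Define a partial injection $f$ of $\Omega$ by putting $(i,x)f=(i,y)$ whenever the entry $(x,y)$ of the $i$-th matrix is both the first $1$ in its row and the first $1$ in its column. We will show that
\begin{equation}\label{guess}
\text{for every }C\in\mathcal{C}\text{ there is }\gamma\in K\text{ such that }Q(\gamma,C)\subseteq(R_\gamma\cap\dom(f))f.
\end{equation}

Fix $C$, and let $q\in\mathbb{Q}$. Choose $\gamma\in K$ such that $\dom(q_i)\subseteq\gamma_i\times\gamma_i$ for all $i$. Since $Q(\gamma,C)\in V$, the following construction can be carried out in $V$. For each $i$, choose a bijection $u_i$ from a subset of the interval $[\gamma_i,\gamma_i+\mu)$ onto $\set{y}{(i,y)\in Q(\gamma,C)}$. Choose $\beta_i$ such that $\gamma_i\leq\beta_i<\kappa_i$ and $u_i\subseteq\beta_i\times\beta_i$. Extend $q_i$ to a function $q_i'$ on $\beta_i\times\beta_i$ with value $1$ at the pairs in $u_i$, and value $0$ at all other new pairs.

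By \eqref{omit}, both coordinates of any pair in $u_i$ are at least $\gamma_i$. So this pair carries the only $1$ of $q_i'$ in its row, and the only $1$ of $q_i'$ in its column. Thus if $q'\in H''$, then $Q(\gamma,C)\subseteq(R_\gamma\cap\dom(f))f$. The conditions $q'$ obtainable in this way form a dense subset of $\mathbb{Q}$ that belongs to $V[H']$. This proves \eqref{guess}.

By Lemma \ref{cover}, there is $C\in\mathcal{C}$ containing $A^*(f)$. Let $\gamma$ be as in \eqref{guess}. The ideal $I(\gamma,C)$ contains $A^*(f)$ and $R_\gamma$, and so it contains $Q(\gamma,C)$ by Lemma \ref{partial}. This contradicts \eqref{omit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{easton}]
The partial order $\mathbb{E}$ has cardinality $\theta$, satisfies the $\theta$-chain condition, and adds $\theta$ reals. By counting names, in $V[H]$ we have
\begin{equation}\label{continuum}
2^\nu=\max\{\theta,\nu^+\}\quad\text{for every infinite cardinal }\nu.
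\end{equation}
Let $\mu<\lambda\leq\kappa$ be infinite cardinals. If $\kappa\geq\theta$, then $2^\mu\leq\kappa<2^\kappa$. If $\mu<\cf\kappa$, then $\kappa^\mu=\kappa$ in $V$, and so $\PP(\kappa,\lambda,\mu)$ fails by Lemma \ref{cover} and Proposition \ref{cov_small}. In the remaining case, $\PP(\kappa,\lambda,\mu)$ fails by Proposition \ref{generic}. The result now follows from Theorem \ref{criterion}.
\end{proof}

\section{Cardinal arithmetic in the two extensions}\label{arithmetic}

\begin{proof}[Proof of Corollary \ref{independent}]
Both extensions have the cardinals and cofinalities of $V$. Equation \eqref{continuum} and the conclusion of Lemma \ref{cover} also hold in the extension by $\add(\aleph_0,\theta)$, since this partial order has cardinality $\theta$ and satisfies the countable chain condition.

Work in either extension, and let $\nu<\rho$ be infinite cardinals. Let $c(\rho,\nu)=\cov(\rho,\nu^+,\nu)$, which is the cofinality of $[\rho]^{\leq\nu}$ under inclusion. The sets in $V$ are cofinal in $[\rho]^{\leq\nu}$. So GCH in $V$ and Lemma \ref{diagonal} give
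$$c(\rho,\nu)=\begin{cases}\rho&\text{if }\nu<\cf\rho,\\ \rho^+&\text{if }\cf\rho\leq\nu.\end{cases}$$
Since $\rho^\nu=2^\nu\cdot c(\rho,\nu)$, this and \eqref{continuum} determine cardinal exponentiation, and do so identically in the two extensions. If $\rho$ is singular, then the inequalities $\rho<\operatorname{pp}(\rho)\leq c(\rho,\cf\rho)$ from \cite{Shelah} give $\operatorname{pp}(\rho)=\rho^+$.

By \eqref{continuum}, if $\mu<\kappa$ are infinite, then $2^\mu=2^\kappa$ if and only if $\kappa<\theta$. The assertions about supplements therefore follow from Theorems \ref{ccc} and \ref{easton}.
\end{proof}

\end{document}
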